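# A short proof of the Fourier extension estimates for the paraboloid with one tensor input

Claude

*Autonomous unpublished manuscript*

**Abstract.** Muscalu and Oliveira proved that the linear and the $L^2$-based $k$-linear extension conjectures for the paraboloid hold up to the endpoint when one input is a tensor product. We show that their multilinear theorem follows from Hölder's inequality and two classical one-dimensional estimates. The proof uses no discretization, wave packets, level sets or interpolation of operators, and it gives the endpoint for every $k$. We also include the linear case and the refinement to partial tensors.

## 1. Introduction

Write $e(s)=e^{-2\pi i s}$. For an integrable function $g$ on $\mathbb R^n$, in any dimension $n$, put
$$Eg(x,t)=\int_{\mathbb R^n} g(\xi)\,e(x\cdot\xi+t|\xi|^2)\,d\xi,\qquad (x,t)\in\mathbb R^n\times\mathbb R .$$
All inputs of $E$ below have bounded support, and $L^p(U)$ denotes the $L^p$ functions that vanish outside $U$. A function on $\mathbb R^d$ is a *tensor* if it has the form
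$$(f_1\otimes\dots\otimes f_d)(\xi)=f_1(\xi_1)\cdots f_d(\xi_d).$$
Compact sets $U_1,\dots,U_k\subset\mathbb R^d$ are *transversal* if the normals $(-2\xi^1,1),\dots,(-2\xi^k,1)$ to the paraboloid are linearly independent for all choices of $\xi^j\in U_j$. Set
$$p_k=\frac{2(d+k+1)}{k(d+k-1)} .$$

**Theorem 1.**

(a) *Let $2\le k\le d+1$, let $U_1,\dots,U_k\subset\mathbb R^d$ be transversal, and let $p\ge p_k$. If $g_j\in L^2(U_j)$ and any one of the $g_j$ is a tensor, then*
$$\Big\|\prod_{j=1}^k Eg_j\Big\|_{L^p(\mathbb R^{d+1})}\le C\prod_{j=1}^k\|g_j\|_2 ,$$
*where $C$ depends only on $d$, $p$ and the sets $U_j$.*

(b) *Let $1\le p,q\le\infty$. The estimate $\|Eg\|_{L^q(\mathbb R^{d+1})}\lesssim\|g\|_p$ holds for all tensors $g\in L^p([0,1]^d)$ if and only if $q>\frac{2(d+1)}d$ and $q\ge\frac{d+2}d\,p'$.*

### Previous results

Without the tensor hypothesis, (a) is the $k$-linear extension conjecture [3] and (b) is Stein's restriction conjecture.

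Theorem 1, with $p>p_k$ in (a), is the main theorem of Muscalu and Oliveira [8, Theorem 1.5]. They also obtain $p=p_k$ when $k=d+1$, and show that $p_k$ cannot be lowered in general. Their proof [8, §§2–9] passes to a discrete model and reproves the classical estimates for that model. It then decomposes into simultaneous level sets of scalar and mixed-norm quantities, balances $k+1$ counting bounds, and ends with multilinear restricted weak-type interpolation.

Bennett found a short argument for the linear case. It is recorded in [8, §14], where the authors say that they have not found an extension of it to $2\le k\le d+1$.

For general inputs, (a) is known up to the endpoint for $k=2$ (Tao [11]), $k=d+1$ (Bennett, Carbery and Tao [4]) and $k=d$ (Bejenaru [1]). The endpoint for $k=2$ is due to J. Lee [7]. Among recent preprints, Temur [12] treats $k=d-1$ up to the endpoint, and Tacy [10] announces local bounds with an $\varepsilon$-loss for all $k$. OpenAI has announced a proof of the local smoothing conjecture, which implies the linear restriction conjecture; see the introduction of [13]. These arguments are far more involved than the one below, and none of them is used.

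### What is new

The main contribution is the proof of (a) in Section 3. We put the product $\prod_j Eg_j$ in the two spaces
$$L^\infty_tL_x^{2/k}\qquad\text{and}\qquad L_t^{4/(d+k-1)}L_x^{2/(k-1)} .$$
By Hölder's inequality, their intersection lies in $L^{p_k}(\mathbb R^{d+1})$. There is no loss, so we obtain the endpoint $p=p_k$. To my knowledge this endpoint is new for $3\le k\le d$. Section 5 proves it under the weaker hypotheses of [8, Remarks 1.7 and 9.2] as well.

Two ideas come from [8]. One is the reduction to supports that are separated in distinct coordinate directions. The other is to pair one-variable factors of the tensor with the other inputs, leaving the remaining variables to a Strichartz estimate. For $k=d+1$ no variables remain, and our argument reduces to a continuous form of [8, §10]. The exponents $2/k$ and $2/(k-1)$ also appear, in local estimates, in wave packet arguments such as [11, 12]. The proof of sufficiency in (b) is Bennett's, run on the critical line, and I claim no novelty for it.

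### Standard tools

We use Hölder's inequality for all exponents in $(0,\infty]$, the Hausdorff–Young inequality, and Plancherel's theorem. The last gives
$$\|Eg(\cdot,t)\|_2=\|g\|_2\qquad\text{for every }t. \tag{1}$$
We also use the Hardy–Littlewood–Sobolev inequality on the line:
$$\iint\frac{|F(s)F(t)|}{|s-t|^{\lambda}}\,ds\,dt\lesssim_\lambda\|F\|_{2/(2-\lambda)}^2,\qquad 0<\lambda<1. \tag{2}$$
The only other result quoted in the proof of Theorem 1 is the mixed-norm Riesz–Thorin theorem, which is needed only for (b).

## 2. Two classical estimates

The first estimate goes back to Fefferman [5] and Zygmund [14]. The second is a one-dimensional Strichartz estimate, proved by the usual $TT^*$ argument (cf. [6]).

**Lemma 2.** *For functions $f,h$ on $\mathbb R$ and $1<\sigma\le2$,*
$$\|Ef\cdot Eh\|_{L^{\sigma'}(\mathbb R^2)}^\sigma\le\iint\frac{|f(\xi)h(\eta)|^\sigma}{|\xi-\eta|^{\sigma-1}}\,d\xi\,d\eta, \tag{3}$$
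$$\|Ef\|_{L^4_tL^\infty_x}\lesssim\|f\|_2. \tag{4}$$

*Proof.* The map $(\xi,\eta)\mapsto(a,b)=(\xi-\eta,\xi^2-\eta^2)$ is injective off the diagonal, with Jacobian $J=2|\xi-\eta|$. So $Ef\cdot\overline{Eh}$ is the Fourier transform of $G(a,b)=f(\xi)\overline{h(\eta)}/J$. Since $\|G\|_\sigma^\sigma=\iint|f(\xi)h(\eta)|^\sigma J^{1-\sigma}\,d\xi\,d\eta$, Hausdorff–Young gives (3).

Let $T_t$ be the unitary operator on $L^2(\mathbb R)$ given by $T_tf=Ef(\cdot,t)$. For $s\ne t$, the operator $T_tT_s^*$ is convolution with the Schrödinger kernel, which has modulus $|2(t-s)|^{-1/2}$. For a test function $F(x,t)=F_t(x)$, inequality (2) gives
$$\Big\|\int T_t^*F_t\,dt\Big\|_2^2=\iint\langle T_tT_s^*F_s,F_t\rangle\,ds\,dt\le\iint\frac{\|F_s\|_1\|F_t\|_1}{|s-t|^{1/2}}\,ds\,dt\lesssim\|F\|_{L_t^{4/3}L_x^1}^2 .$$
This is the dual form of (4). ∎

We need (3) with extra variables. Let $f\in L^2(\mathbb R)$ and $g\in L^2(\mathbb R^d)$. Fix $j$, and suppose that $|s-\xi_j|\ge\delta>0$ whenever $f(s)g(\xi)\ne0$. Then
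$$\|Ef(x_j,t)\,Eg(x,t)\|_{L^2(\mathbb R^{d+1})}\le\delta^{-1/2}\|f\|_2\|g\|_2. \tag{5}$$
To see this, take $j=1$ and write $x=(x_1,x')$. By Plancherel in $x'$, the square of the left side equals
$$\int\big\|Ef\cdot E[g(\cdot,\xi')]\big\|_{L^2(\mathbb R^2)}^2\,d\xi' .$$
Now apply (3) with $\sigma=2$ for each $\xi'$.

## 3. Proof of Theorem 1(a)

Relabel so that the tensor is $g_k=f_1\otimes\dots\otimes f_d$. The case $p=\infty$ follows from $|Eg_j|\le|U_j|^{1/2}\|g_j\|_2$. By Hölder's inequality it therefore suffices to treat $p=p_k$.

### Step 1. Separated supports

Suppose first that, for some $\delta>0$,
$$|s-\xi_j|\ge\delta\quad\text{whenever } f_j(s)\,g_j(\xi)\neq0,\qquad j=1,\dots,k-1. \tag{S}$$
Normalize all $f_i$ and $g_j$ to have $L^2$ norm one. Put
$$u_j=Eg_j(x,t),\qquad v_i=Ef_i(x_i,t),\qquad P=u_1\cdots u_k .$$
Since $u_k=v_1\cdots v_d$, we can also write
$$P=\prod_{j=1}^{k-1}(v_ju_j)\cdot\prod_{i=k}^d v_i .$$
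Fix $t$ and apply Hölder's inequality in $x$ to each of these two expressions for $P$. Using (1) for the first, we get
$$\|P(\cdot,t)\|_{2/k}\le1,\qquad \|P(\cdot,t)\|_{2/(k-1)}\le M(t):=\prod_{j=1}^{k-1}\|v_ju_j\|_{L^2_x}\prod_{i=k}^d\|v_i\|_{L^\infty_x}. \tag{6}$$

The first $k-1$ factors of $M$ lie in $L^2_t$ by (5). The other $d-k+1$ lie in $L^4_t$ by (4). Since $\frac{k-1}2+\frac{d-k+1}4=\frac{d+k-1}4$, Hölder's inequality in $t$ gives
$$\|M\|_{4/(d+k-1)}\lesssim\delta^{-(k-1)/2}. \tag{7}$$

Let $\theta=\frac{2k}{d+k+1}$, which lies in $(0,1]$ because $k\le d+1$. Then
$$\frac1{p}=(1-\theta)\,\frac k2+\theta\,\frac{k-1}2,\qquad \theta p=\frac4{d+k-1}. \tag{8}$$
By the first identity, Hölder's inequality and (6),
$$\|P(\cdot,t)\|_p\le\|P(\cdot,t)\|_{2/k}^{1-\theta}\,\|P(\cdot,t)\|_{2/(k-1)}^{\theta}\le M(t)^\theta .$$
By the second identity and (7),
$$\|P\|_{L^p(\mathbb R^{d+1})}\le\|M\|_{4/(d+k-1)}^{\theta}\lesssim\delta^{-k(k-1)/(d+k+1)} .$$
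This is the required estimate.

### Step 2. Reduction to separated supports

Let $\xi^j\in U_j$ for $1\le j\le k$. By transversality, the vectors $\xi^j-\xi^k$ with $j<k$ are linearly independent. The matrix with these rows therefore has a nonzero minor of order $k-1$, and some term in the permutation expansion of that minor is nonzero. In other words,
$$\max_\iota\ \min_{j<k}\ \big|\xi^j_{\iota(j)}-\xi^k_{\iota(j)}\big|>0,$$
where $\iota$ ranges over the injections $\{1,\dots,k-1\}\to\{1,\dots,d\}$. The left side is continuous on the compact set $U_1\times\dots\times U_k$. Hence it is at least $3\delta$ there, for some $\delta>0$.

Tile $\mathbb R^d$ by axis-parallel cubes of side $\delta$. Then $\prod_jEg_j$ is the sum of the products $\prod_jE(g_j1_{Q_j})$, where each $Q_j$ ranges over the cubes that meet $U_j$. The number of products depends only on the sets $U_j$.

Fix one product, and choose points $\xi^j\in Q_j\cap U_j$. For some $\iota$ we have $|\xi^j_{\iota(j)}-\xi^k_{\iota(j)}|\ge3\delta$ for all $j<k$. So the projections of $Q_j$ and $Q_k$ to the $\iota(j)$-th axis are at distance at least $\delta$. Permute the coordinates so that $\iota(j)=j$, and write $Q_k=I_1\times\dots\times I_d$. Then
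$$g_k1_{Q_k}=(f_11_{I_1})\otimes\dots\otimes(f_d1_{I_d})$$
is a tensor, and the functions $g_j1_{Q_j}$ satisfy (S). Apply Step 1 to each product and sum the finitely many terms. ∎

## 4. Proof of Theorem 1(b)

**Sufficiency.** We first recover the Fefferman–Zygmund estimate. Let $4<s<\infty$, and put $\sigma=(s/2)'\in(1,2)$. By (3) with $h=f$ and (2) with $\lambda=\sigma-1$,
$$\|Ef\|_{L^s(\mathbb R^2)}\lesssim\|f\|_r,\qquad r=\frac{2\sigma}{3-\sigma},\quad\text{that is,}\quad \frac1{r'}=\frac3s. \tag{9}$$

The case $q=\infty$ of (b) is trivial, so let $\frac{2(d+1)}d<q<\infty$. Norms on $[0,1]^d$ increase with $p$, so we may assume $\frac1{p'}=\frac{d+2}{dq}$. Put
$$s=dq-2(d-1)>4,\qquad \alpha=\frac s{dq}\in(0,1].$$
Then
$$\frac1{dq}=\frac\alpha s,\qquad \frac1q=\frac{1-\alpha}2+\frac\alpha s,\qquad \frac1{p'}=\frac{1-\alpha}2+\frac{3\alpha}s .$$

The mixed-norm Riesz–Thorin theorem [2] says that, for a linear operator, the triples $(\frac1p,\frac1a,\frac1b)\in[0,1]^3$ for which it is bounded from $L^p$ to $L^a_tL^b_x$ form a convex set. Applied to (1) and (9), with weights $1-\alpha$ and $\alpha$, it gives
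$$\|Ef\|_{L^{dq}_tL^q_x}\lesssim\|f\|_p .$$
For $g=f_1\otimes\dots\otimes f_d$, Fubini's theorem and Hölder's inequality in $t$ now give
$$\|Eg\|_q^q=\int\prod_{i=1}^d\|Ef_i(\cdot,t)\|_q^q\,dt\le\prod_{i=1}^d\|Ef_i\|_{L^{dq}_tL^q_x}^q\lesssim\prod_{i=1}^d\|f_i\|_p^q=\|g\|_p^q .$$

**Necessity.** We may assume $q<\infty$. Both standard examples are tensors.

If $g=1_{[0,\varepsilon]^d}$, then $|Eg|\gtrsim\varepsilon^d$ for $|x|\le c\varepsilon^{-1}$ and $|t|\le c\varepsilon^{-2}$, with $c=c(d)$ small. The estimate forces $\varepsilon^{d-(d+2)/q}\lesssim\varepsilon^{d/p}$ as $\varepsilon\to0$. Hence $q\ge\frac{d+2}dp'$.

For $a\in[\frac14,\frac34]$ and $t$ at least a large constant $T$, completing the square gives
$$|E1_{[0,1]}(-2at,t)|=t^{-1/2}\Big|\int_{-a\sqrt t}^{(1-a)\sqrt t}e(\eta^2)\,d\eta\Big|\gtrsim t^{-1/2},$$
because the Fresnel integral converges to a nonzero value. So $\|E1_{[0,1]^d}\|_q^q\gtrsim\int_T^\infty t^{d-dq/2}\,dt$. This is finite only if $q>\frac{2(d+1)}d$. ∎

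The proof of Theorem 1 is now complete.

## 5. Supplement: partial tensors

For inputs on axis-parallel boxes, the condition called *weak transversality with pivot $Q_k$* in [8] gives (S) after a permutation of coordinates. Step 1 therefore covers that setting too.

Muscalu and Oliveira also show that in this setting, for $p>p_k$, the function $g_k$ need only split off $k-1$ variables [8, Remark 9.2]. Our argument gives this with the endpoint. In place of (4) we use Strichartz's inequality [9]:
$$\|Eh\|_{L^\rho(\mathbb R^{m+1})}\lesssim\|h\|_{L^2(\mathbb R^m)},\qquad\rho=\frac{2(m+2)}m. \tag{10}$$

**Theorem 3.** *Let $2\le k\le d$, and let $g_1,\dots,g_k\in L^2(\mathbb R^d)$ have bounded support. Suppose that*
$$g_k(\xi)=f_1(\xi_1)\cdots f_{k-1}(\xi_{k-1})\,h(\xi_k,\dots,\xi_d)$$
*and that* (S) *holds. Then*
$$\Big\|\prod_{j=1}^kEg_j\Big\|_{L^{p_k}(\mathbb R^{d+1})}\le C_d\,\delta^{-k(k-1)/(d+k+1)}\prod_{j=1}^k\|g_j\|_2 .$$

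As before, the estimates for $p>p_k$ follow, with constants that also depend on the measures of the supports.

*Proof.* Normalize all the functions in $L^2$. Define $u_j$, $P$, $\theta$ and $v_1,\dots,v_{k-1}$ as in Step 1. Let $m=d-k+1$ and write $x=(y,z)\in\mathbb R^{k-1}\times\mathbb R^m$. This time we freeze $(z,t)$. Hölder's inequality in $y$ gives
$$\|P\|_{L_y^{2/k}}\le A:=\prod_{j=1}^k\|u_j\|_{L^2_y},\qquad \|P\|_{L_y^{2/(k-1)}}\le B:=|Eh(z,t)|\prod_{j=1}^{k-1}\|v_ju_j\|_{L^2_y}.$$

By Plancherel in $y$,
$$\|u_j\|_{L^2_y}^2=\int_{\mathbb R^{k-1}}\big|E[g_j(\eta,\cdot)](z,t)\big|^2\,d\eta .$$
By Minkowski's inequality and (10), this function of $(z,t)$ has $L^{\rho/2}$ norm $\lesssim1$. Hence $\|A\|_{\rho/k}\lesssim1$. By (10) and (5),
$$\|B\|_\mu\lesssim\delta^{-(k-1)/2},\qquad\text{where }\ \frac1\mu=\frac1\rho+\frac{k-1}2 .$$

The first identity in (8) gives $\|P\|_{L^{p_k}_y}\le A^{1-\theta}B^\theta$. Since $\theta=\frac{2k}{m+2k}$, we also have
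$$(1-\theta)\frac k\rho+\frac\theta\mu=\frac{km}{2(m+2k)}+\frac{k(k-1)}{m+2k}=\frac1{p_k}.$$
Hölder's inequality in $(z,t)$ now gives
$$\|P\|_{p_k}\le\|A\|_{\rho/k}^{1-\theta}\,\|B\|_\mu^\theta\lesssim\delta^{-k(k-1)/(d+k+1)}. \qquad ∎$$

## References

1. I. Bejenaru, *The almost optimal multilinear restriction estimate for hypersurfaces with curvature: the case of $n-1$ hypersurfaces in $\mathbb R^n$*, Int. Math. Res. Not. (2022).
2. A. Benedek and R. Panzone, *The spaces $L^P$, with mixed norm*, Duke Math. J. 28 (1961), 301–324.
3. J. Bennett, *Aspects of multilinear harmonic analysis related to transversality*, Contemp. Math. 612 (2014), 1–28.
4. J. Bennett, A. Carbery and T. Tao, *On the multilinear restriction and Kakeya conjectures*, Acta Math. 196 (2006), 261–302.
5. C. Fefferman, *Inequalities for strongly singular convolution operators*, Acta Math. 124 (1970), 9–36.
6. J. Ginibre and G. Velo, *The global Cauchy problem for the non linear Schrödinger equation revisited*, Ann. Inst. H. Poincaré Anal. Non Linéaire 2 (1985), 309–327.
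7. J. Lee, *An endpoint estimate of the bilinear paraboloid restriction operator*, preprint (2021).
8. C. Muscalu and I. Oliveira, *A new approach to the Fourier extension problem for the paraboloid*, Anal. PDE 17 (2024), 2841–2921. Numbering follows arXiv:2110.12482.
9. R. S. Strichartz, *Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations*, Duke Math. J. 44 (1977), 705–714.
10. M. Tacy, *The principle of simultaneous saturation: Application to the $k$-linear restriction/extension problem*, arXiv:2501.18655.
11. T. Tao, *A sharp bilinear restriction estimate for paraboloids*, Geom. Funct. Anal. 13 (2003), 1359–1384.
12. F. Temur, *The $(n-2)$-linear restriction estimate in $\mathbb R^n$*, arXiv:2610.25907.
13. X. Wang, *Restriction estimates using multilinear Kakeya*, arXiv:2610.17752.
14. A. Zygmund, *On Fourier coefficients and transforms of functions of two variables*, Studia Math. 50 (1974), 189–201.
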